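# The matrix Li–Yau–Hamilton estimate on manifolds with arbitrary boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matrix Li–Yau–Hamilton estimates for the Neumann heat equation on every compact Riemannian manifold with boundary. Hamilton's inequality holds in its original form if and only if the boundary is totally geodesic. For convex boundary it holds with an additional term of optimal order $t^{-1/2}$. For every non-convex boundary, the optimal uniform lower bound for $\nabla^2\log u$ has order $-t^{-4/3}$. As an application, we remove all geometric hypotheses from Pulemotov's curvature bounds for the Yang–Mills heat equation.

## 1. Introduction

Let $(M^n,g)$, $n\ge2$, be a smooth, compact, connected Riemannian manifold with nonempty boundary. Let $\nu$ be the outward unit normal and $\mathrm{II}(X,Y)=\langle\nabla_X\nu,Y\rangle$. The boundary is *convex* if $\mathrm{II}\ge0$. The Neumann heat kernel is denoted by $p$.

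A *solution* is a smooth function $u>0$ on $(0,\infty)\times M$ with
$$u_t=\Delta u,\qquad \partial_\nu u=0,\qquad \int_Mu\le1 .$$
Fix $B=B(M)$ such that all solutions satisfy $u\le Bt^{-n/2}$ for $t\le1$ (see §2), and put
$$L=1+\log\frac{B}{t^{n/2}u}.$$

### Previous results

On closed manifolds, Hamilton [H1] proved
$$\nabla^2\log u\ge-\Big(\frac1{2t}+CL\Big)g,\qquad 0<t\le1. \tag{1.1}$$
Pulemotov [P] proved (1.1) for totally geodesic boundary, assuming also that $(\nabla^k_{\nu,\dots,\nu}\mathrm{Rm})(\nu,\cdot,\nu,\cdot)=0$ on $\partial M$ for all odd $k$. He obtained $C=0$ when the boundary is totally geodesic, $\nabla\mathrm{Ric}=0$ and $\sec\ge0$.

The later matrix estimates $\nabla^2\log u\ge-Cg/t$ of Li–Zhang [LZ] and Qin–Zhang [QZ] concern closed manifolds. For curved boundary, the following is known.

- For convex boundary, there are lower bounds for the trace $\Delta\log u$ [LY, Z, GP].
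- For non-convex boundary, J. Wang [W] proved a Li–Yau inequality with a parameter $\alpha>1$; see also [WC]. Fu–Lu–Zhang [FLZ] recently proved Hamilton's first-order estimate. Combined, these give $\Delta\log u\ge-Ct^{-2}$.
- Cheng–Thalmaier–Wang [CTW] estimate the Hessian of the Neumann semigroup itself.

To my knowledge, no matrix estimate of the type (1.1) was known when $\mathrm{II}\not\equiv0$.

### New results

**Theorem 1.** There is $C=C(M)$ such that every solution satisfies
$$\nabla^2\log u\ge-\Big(\frac1{2t}+C\mathcal E\Big)g\qquad\text{on }(0,1]\times M,$$
where

- **(a)** $\mathcal E=L$ if $\partial M$ is totally geodesic;
- **(b)** $\mathcal E=L+t^{-1/2}$ if $\partial M$ is convex;
- **(c)** $\mathcal E=\min\{Lt^{-1/2},\,(L/t)^{2/3}\}$ for arbitrary $\partial M$.

No curvature assumption is made. The new powers of $t$ are optimal on every manifold of the relevant class.

**Theorem 2.**

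**(i)** Suppose $\mathrm{II}\neq0$ at $y\in\partial M$, and let $u=p(\cdot,\cdot,y)$. There are $c,C>0$ such that, for every small $t$, there is a point at which $L\le C$ and $\nabla^2\log u$ has an eigenvalue at most $-\frac1{2t}-ct^{-1/2}$.

**(ii)** Suppose $\partial M$ is not convex. Let $\Lambda(t)$ be the supremum of $-\Delta\log u(t,x)$ over all solutions $u$ and all $x\in M$. Then
$$ct^{-4/3}\le\Lambda(t)\le Ct^{-4/3}\qquad\text{for small }t.$$
Moreover, Theorem 1 fails with $\mathcal E=\varphi(L)t^{-1/2}$ for every nondecreasing $\varphi(L)=o(L)$.

Solutions of mass one satisfy $L\le C/t$. The two theorems therefore give the following characterizations.

**Corollary.** Inequality (1.1) holds for all solutions if and only if $\partial M$ is totally geodesic. Each of the inequalities $\nabla^2\log u\ge-Cg/t$ and $\Delta\log u\ge-C/t$ holds for all solutions and all $t\le1$ if and only if $\partial M$ is convex.

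For the application, let $A(t)$, $0\le t<T$, be a smooth solution of the Yang–Mills heat equation $\partial_tA=-d_A^*F$. Here $A$ is a metric connection on a vector bundle over $M$ and $F$ is its curvature. As in [P], assume on $\partial M$ that
$$\text{either}\quad F_{\tan}=0,\ \ (d_A^*F)_{\tan}=0,\qquad\text{or}\quad \iota_\nu F=0. \tag{1.2}$$
Put $Y_0=\int_M|F(0)|^2$.

**Theorem 3.** There are $\varepsilon_0,C>0$, depending only on $M$, with the following property. If $t<T$, $0<r\le\min\{t,1\}$ and $Y_0\le\varepsilon_0r^{(n-4)/2}$, then
$$\sup_M|F(t)|^2\le CY_0\,r^{-n/2}.$$

The corresponding theorems of [P] require convexity for $n\le4$. For $n\ge5$ they require a totally geodesic boundary and curvature conditions. For $n\le3$, choosing the largest admissible $r$ gives, for any energy,
$$|F|^2\le CY_0\big(1+t^{-n/2}+Y_0^{n/(4-n)}\big),$$
whereas the bound in [P] is exponential in $\sqrt{Y_0}$. Long-time existence for $n=3$ is due to Charalambous–Gross [CG]. We make no claim about large energy when $n\ge4$.

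The proof of Theorem 1 uses Hamilton's tensor maximum principle. We correct the Hessian so that it is block diagonal on $\partial M$, and we control its normal derivative by barriers in thin boundary layers.

## 2. Preliminaries

Constants $c,C>0$ depend only on $M$ unless stated otherwise. We identify symmetric 2-tensors with endomorphisms and write
$$f=\log u,\qquad P=\nabla f,\qquad H=\nabla^2f,\qquad Q=H+\frac g{2t},\qquad K=\frac Lt .$$

### 2.1. Normalizations and rough bounds

Besides standard parabolic theory, we use the following theorem of J. Wang [W]. There are $\alpha>1$ and $C$, depending only on $M$, such that every solution satisfies
$$|P|^2-\alpha f_t\le C/t,\qquad 0<t\le2. \tag{2.1}$$
Integration along curves gives
$$u(s,x)\le (t/s)^C\,e^{Cd(x,y)^2/(t-s)}\,u(t,y),\qquad 0<s<t\le2. \tag{2.2}$$
Comparing $u(t,x)$ with the average of $u(2t,\cdot)$ over the ball $\mathbb B(x,\sqrt t)$ gives $u\le Bt^{-n/2}$. If $\int u=1$, comparison with $\max u(t/2,\cdot)$ gives $u\ge ce^{-C/t}$, and hence $L\le C/t$.

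In proving Theorem 1 we may assume the following.

- $\int u=1$. Scaling $u$ up preserves $H$ and decreases $L$.
- $L\ge n$. Enlarging $B$ changes $L$ by a bounded factor.
- $u$ is smooth and positive up to $t=0$. Otherwise, apply the result to $u(t+s,x)$ and let $s\downarrow0$.

We make these assumptions, and take $t\le1$, until the end of §4.

Let $\rho$ be the distance to $\partial M$. Choose $\rho_0\le1$ so that $\{\rho\le2\rho_0\}$ is a smooth collar. Fix a smooth nonincreasing function $\chi:[0,\infty)\to[0,1]$, supported in $[0,\rho_0)$, with $\chi'(0)=-1$. Thus $\partial_\nu\chi(\rho)=1$.

**Lemma 4.** $|P|^2+|H|\le CK\le Ct^{-2}$.

The gradient bound is a version of the estimate in [FLZ]. We include a proof.

*Proof.* Put $\ell=\sqrt L$ and $w=|\nabla\ell|^2$. Then
$$\ell_t=\Delta\ell+(\ell^{-1}-2\ell)w-\frac n{4t\ell}.$$
Bochner's formula and the Neumann condition give
$$(\partial_t-\Delta)w\le \frac Ctw+4\ell\sqrt w\,|\nabla w|-4w^2,\qquad \partial_\nu w=-2\mathrm{II}(\nabla\ell,\nabla\ell)\le Cw.$$
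For large $a$, a positive maximum of $te^{-a\chi(\rho)}w$ on $(0,1]\times M$ cannot lie on $\partial M$. At an interior maximum $|\nabla w|\le Cw$, so
$$4w^2\le Cw/t+C\ell w^{3/2}.$$
Since $\ell^2\le C/t$, we get $tw\le C$ there, and hence everywhere. This says $|P|^2\le CK$.

Fix $(t,x)$ and let $r=\frac12K(t,x)^{-1/2}\le\frac12\sqrt t$. On $\mathbb B(x,r)$, the function $\ell(t,\cdot)$ differs from $\ell(t,x)$ by at most $C/\ell(t,x)$. Thus $u(t,\cdot)\le Cu(t,x)$ on this ball. By (2.1), $f_t\ge-C/t$, so $u\le Cu(t,x)$ on $[t-r^2,t]\times\mathbb B(x,r)$. The interior and Neumann Schauder estimates at scale $r$ give $|\nabla^2u|\le Cr^{-2}u$ at $(t,x)$. Finally, $H=\nabla^2u/u-P\otimes P$. ∎

### 2.2. The corrected Hessian

On the collar put
$$N=\nabla\rho,\qquad W=-\nabla^2\rho,\qquad g^\top=g-N\otimes N,\qquad X^\top=g^\top X.$$
Then $WN=0$. On $\partial M$ we have $N=-\nu$ and $\langle WX,Y\rangle=\mathrm{II}(X,Y)$ for tangent $X,Y$.

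Let $\zeta(\rho)$ be a cutoff equal to 1 for $\rho\le\rho_0$ and supported in $\{\rho<2\rho_0\}$. Define symmetric tensors $S$ and $\tilde Q$ by
$$S(X,X)=-2\zeta\,\langle WP,X\rangle\langle N,X\rangle,\qquad \tilde Q=Q+S.$$
Note that $|S|\le C\sqrt K$.

Let $\Box=\partial_t-\Delta-2\nabla_P$. Differentiating $f_t=\Delta f+|P|^2$ gives
$$\Box P=-\mathrm{Ric}(P),\qquad \Box H=2H^2+\mathrm{Rm}*H+\mathrm{Rm}*P*P+\nabla\mathrm{Rm}*P,$$
where $*$ denotes contractions. By Lemma 4, $\Box(\Gamma*P)=O(K)$ for any fixed smooth tensor $\Gamma$. Hence
$$\Box Q=2Q^2-\frac2tQ+O(K),\qquad \Box S=O(K),\qquad\Box(WP)=O(K). \tag{2.3}$$
Also $\partial_\nu L=0$, and
$$\Box L=|P|^2-\frac n{2t}\ge-\frac K2,\qquad \Box K\ge-\frac{3K}{2t}. \tag{2.4}$$

Call a unit vector at a boundary point *pure* if it is tangent or normal to $\partial M$. Put $h=\operatorname{tr}\mathrm{II}$.

**Lemma 5.** On $\partial M$, for tangent unit vectors $X$,
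$$H(X,\nu)=-\mathrm{II}(X,P), \tag{2.5}$$
$$(\nabla_\nu H)(X,X)=\mathrm{II}(X,X)H(\nu,\nu)-2H(X,WX)+O(|\nabla \mathrm{II}||P|), \tag{2.6}$$
$$(\nabla_\nu H)(\nu,\nu)=2\mathrm{II}(P,P)-hH(\nu,\nu)+2\langle W,H\rangle+O(|\nabla \mathrm{II}||P|). \tag{2.7}$$
Moreover, $\tilde Q(X,\nu)=0$, and $(\nabla_\nu S)(v,v)=0$ for pure $v$.

*Proof.* Tangential differentiation of $\langle P,\nu\rangle=0$ gives (2.5). Hence $\tilde Q(X,\nu)=0$.

Differentiate (2.5) along a geodesic of $\partial M$ with velocity $X$. Since $\nabla_XX=-\mathrm{II}(X,X)\nu$, we obtain
$$(\nabla_XH)(X,\nu)=\mathrm{II}(X,X)H(\nu,\nu)-2H(X,WX)-(\nabla_X\mathrm{II})(X,P).$$
By the Ricci identity, the left side differs from $(\nabla_\nu H)(X,X)$ by $\pm\mathrm{Rm}(P,X,X,\nu)$. By the Codazzi equation, this term is $O(|\nabla \mathrm{II}||P|)$. This proves (2.6).

Next, $\partial_\nu\Delta f=\partial_\nu(f_t-|P|^2)=2\mathrm{II}(P,P)$. Subtracting the trace of (2.6) gives (2.7).

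Finally, if a pure vector $v$ is parallel transported along the normal geodesic, then $S(v,v)$ vanishes identically. ∎

### 2.3. First contact

Let $\mathcal T$ be a smooth symmetric tensor on $(0,T]\times M$ that is positive definite for small $t$. Suppose $\mathcal T(X,\nu)=0$ for $X$ tangent to $\partial M$.

If $\mathcal T$ does not stay positive definite, there is a first time at which $\mathcal T\ge0$ has a unit null vector $v$. We call this a *contact*. On the boundary $\mathcal T$ is block diagonal, so $v$ can be chosen pure. Extending $v$ by parallel transport along geodesics from the contact point gives
$$\begin{aligned}(\Box\mathcal T)(v,v)&\le0&&\text{at an interior contact},\\ (\nabla_\nu\mathcal T)(v,v)&\le0&&\text{at a boundary contact}.\end{aligned}$$
All tensors $\mathcal T$ used below are positive definite for small $t$, because $P$ and $H$ are bounded up to $t=0$.

Suppose $\mathcal T=\tilde Q+Eg$ with $E>0$. At a contact $Q(v,v)=-E-S(v,v)$. Using $|Qv|^2\ge Q(v,v)^2$, (2.3) and $K\le C\sqrt K/t$, we see that an interior contact forces
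$$\Box E+\frac{2E}t+2E^2\le C\sqrt K\Big(E+\frac1t\Big). \tag{2.8}$$

For a smooth nondecreasing function $\delta(t)\in(0,1]$, put $\beta=\delta\chi(\rho/\delta)$. Then
$$0\le\beta\le\delta,\qquad\partial_\nu\beta=1,\qquad\beta_t\ge0,\qquad|\Delta\beta|\le C/\delta,\qquad\nabla\beta=-|\chi'|N. \tag{2.9}$$

## 3. Proof of Theorem 1(a) and (c)

**Part (a).** Take $\mathcal T=Q+Eg$ with $E=AL+\chi(\rho)$. Since $\mathrm{II}=0$, Lemma 5 shows that $\mathcal T$ is block diagonal on $\partial M$ and that $(\nabla_\nu\mathcal T)(v,v)=1$ for pure $v$. So there is no boundary contact.

At an interior contact, (2.3) gives $\Box E+2E/t\le CK$. By (2.4), the left side is at least $\frac32AK-C\sqrt K$. This is impossible for large $A$. ∎

**Part (c).** Fix a parameter $m\ge0$ and set
$$\delta=(t^{-1}+m)^{-1/2},\qquad E=A(m+K\delta)+aK\beta,\qquad\mathcal T=\tilde Q+Eg.$$
The constants $A\ge a\ge1$ will not depend on $m$.

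By Lemmas 4 and 5, $(\nabla_\nu\mathcal T)(v,v)\ge(a-C)K$ for pure $v$. Fix $a$ large enough to exclude boundary contact.

Consider an interior contact $(t,x)$. We claim that, if $x$ lies in the collar, then
$$f_\rho\ge-2\rho\,(E+1/t)\quad\text{at }(t,x). \tag{3.1}$$
We may assume $f_\rho(x)<0$. Follow the normal geodesic from $x$ towards $\partial M$ until $f_\rho$ first vanishes. This happens at the latest on $\partial M$. On this segment $f\ge f(x)$, so $K\le K(x)$, and therefore $E\le2E(x)$. Since $\mathcal T\ge0$ and $S(N,N)=0$, we have $f_{\rho\rho}\ge-\frac1{2t}-2E(x)$ on the segment. Integration proves (3.1).

Since $\nabla K=-P/t$, (2.4) and (2.9) give
$$\Box(K\beta)\ge-\frac3{2t}K\beta-\frac{CK}\delta+2\Big(K-\frac1t\Big)|\chi'|f_\rho .$$
Here $K\ge1/t$ and $\delta^{-2}\le E+1/t$. Also $\rho\le\delta$ wherever $\chi'(\rho/\delta)\ne0$. Using (3.1) and $\delta'\ge0$, we get
$$\Box E\ge-\frac{3E}{2t}-CaK\delta\Big(E+\frac1t\Big).$$
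Insert this in (2.8) and divide by $E+1/t$:
$$\tfrac12E\le CaK\delta+C\sqrt K. \tag{3.2}$$

We have $m+K\delta\ge\sqrt{K/2}$. This is clear if $m\ge K$, and otherwise it follows from $\delta^{-2}\le2K$. Hence (3.2) is false for large $A$.

Thus $\mathcal T>0$. Since $|S|\le C\sqrt K$, we conclude that
$$Q\ge-C\big(m+K(t^{-1}+m)^{-1/2}\big)g\qquad\text{for every }m\ge0.$$
At a given point, the choices $m=0$ and $m=K^{2/3}$ give the two bounds in (c). ∎

## 4. Proof of Theorem 1(b)

Assume $\mathrm{II}\ge0$. The difficulty is that the mixed term (2.5) can have size $\sqrt{L/t}$, which may be much larger than $L+t^{-1/2}$. We compensate by proving a lower bound for $Q(\nu,\nu)$ that grows with $|WP|$.

Suppose $H+S\ge-\Psi g$ at a boundary point, with $\Psi\ge0$. At such a point $H+S$ is the block diagonal part of $H$. Convexity, (2.7) and $|P|\le C/t$ give
$$(\nabla_\nu H)(\nu,\nu)\ge2\mathrm{II}(P,P)-hH(\nu,\nu)-C(\Psi+1/t). \tag{4.1}$$
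If $v$ is a pure eigenvector of $H+S$ with nonpositive eigenvalue, then
$$(\nabla_\nu H)(v,v)\ge-C(\Psi+1/t). \tag{4.2}$$
For normal $v$ this follows from (4.1). For tangent $v$ it follows from (2.6), since $H(v,Wv)\le0$.

### Step 0. Reduction to a spatially constant bound

Fix the point $(T,x_0)$ at which we want the estimate. Let $L_0,K_0$ be the values of $L,K$ there. Put $\sigma=u(T,x_0)/K_0$ and replace $u$ by
$$\hat u=\frac{u+\sigma}{1+\sigma\operatorname{vol}M}.$$
By Lemma 4, this changes $H(T,x_0)$ by at most $CK_0\sigma/u(T,x_0)=C$. Also $1/\hat u\le\sigma^{-1}+\operatorname{vol}M\le CK_0e^{L_0}$. So for $t\le T$ the new function $L$ is at most $C(L_0+\log(1/t))$.

Define
$$\mu(t)=L_0+t^{-1/2},\qquad\kappa(t)=\mu/t.$$
We may thus assume $K\le C\kappa$ on $(0,T]\times M$, and it suffices to prove $Q\ge-C\mu g$ there. We will use $1/t\le\mu^2$ and $-\mu/(2t)\le\mu'\le0$. No constant below depends on $L_0$.

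### Step 1. The bound $H\ge-Cg/t$

Take $\mathcal T=\tilde Q+Eg$ with $E=Ae^{a\chi(\rho)}/t$ and $A\ge1$. At a boundary contact, (4.2) gives $(\nabla_\nu\mathcal T)(v,v)\ge(a-C)E$. Fix $a$ large enough to exclude this.

Since $|P|\le C/t$, we have $\Box E\ge-CE/t$. At an interior contact, (2.8) then gives $2E^2\le C(E/t+t^{-2})$, which is false for large $A$.

Thus $H\ge-Cg/t$. In particular, $f_\rho\ge-C\rho/t$ on the collar.

### Step 2. The diagonal blocks

Let $\Pi$ be either $\zeta N\otimes N$ or $\zeta g^\top$. We claim that
$$\tilde Q+t^{-1}\Pi^2\ge-C\mu g. \tag{4.3}$$

Use $\beta$ with $\delta=\sqrt t$, and take
$$\mathcal T=\tilde Q+t^{-1}\Pi^2+Eg,\qquad E=A\mu+a\beta/t.$$
On $\partial M$ we have $\nabla_\nu\Pi=0$, and pure vectors are eigenvectors of $\Pi$. At a boundary contact, Step 1 and (4.2) therefore give $(\nabla_\nu\mathcal T)(v,v)\ge(a-C)/t$. Fix $a$ large enough to exclude this.

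By Step 1 and (2.9), $\Box\beta\ge-Ct^{-1/2}$. Hence
$$\Box E+2E/t\ge(A-Ca)\kappa.$$
At an interior contact put $b=|\Pi v|^2/t$. For both choices of $\Pi$,
$$|S(v,v)|+|(\nabla_P\Pi^2)(v,v)|\le C\sqrt\kappa\,|\Pi v|=C\sqrt{\mu b}.$$
Consequently
$$\Box(t^{-1}\Pi^2)(v,v)\ge-\frac{b+C+C\sqrt{\mu b}}t,\qquad -Q(v,v)\ge E+b-C\sqrt{\mu b}.$$
By (2.3),
$$0\ge(\Box\mathcal T)(v,v)\ge(A-Ca-C)\kappa+\frac{b-C\sqrt{\mu b}}t\ge(A-Ca-C')\kappa.$$
This is false for large $A$, which proves (4.3).

### Step 3. A gain in the normal direction

Put $Z=|WP|$. We claim that
$$Q(\nu,\nu)\ge cZ^2/\mu-C\mu\qquad\text{on }\partial M. \tag{4.4}$$

By (4.3) with $\Pi=\zeta g^\top$, there is $C_1$ such that on $\{\rho\le\rho_0\}$
$$R:=\tilde Q+C_1\mu g+2\kappa g^\top\ \ge\ \mu g+\kappa g^\top,\qquad |R|\le C\kappa.$$
By convexity, there is $\theta\in(0,1]$ with $\mathrm{II}(X,X)\ge4\theta|WX|^2$ on $T\partial M$.

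Let $\varepsilon\le\rho_0$ be small. Until $\varepsilon$ is fixed, constants are independent of it. Put
$$\delta=\frac\varepsilon\mu,\qquad\eta=\frac{(\delta-\rho)^2}\delta,\qquad V=P+\frac\rho{2t}N.$$
Note that $\delta^2\le t$, $\delta/t\le\mu$ and $\delta\kappa\le\mu^2$. On the layer $\{\rho\le\delta(t)\}$ consider
$$\mathcal T=R+\tfrac12V\otimes V-\theta\eta Z^2g.$$
This tensor is positive definite for small $t$ and on $\{\rho=\delta\}$. It is block diagonal on $\partial M$. So §2.3 applies in the layer, and any first contact has $\rho<\delta$.

*Estimates at a contact.* Put $\omega=\delta Z^2$. From $\mathcal T(v,v)=0$ we obtain
$$\mu+\kappa|v^\top|^2\le R(v,v)\le\omega,\qquad\langle V,v\rangle^2\le2\omega. \tag{4.5}$$
It follows that
$$\mu^2\le\varepsilon Z^2,\qquad\omega\le C\delta\kappa\le C\mu^2,\qquad\kappa\le\frac\omega t\le\mu Z^2,\qquad\sqrt{\kappa\omega}\le\mu Z. \tag{4.6}$$
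In particular $|v^\top|^2\le C\delta\le\frac12$ for small $\varepsilon$. Write $N=(v-v^\top)/\langle v,N\rangle$. Since $|R|+|V^\top|^2\le C\kappa$, (4.5) gives
$$R(N,N)+\langle V,N\rangle^2\le C\omega. \tag{4.7}$$
As $0\le R\le C\kappa g$, we get $|RN|\le C\sqrt{\kappa\omega}$. Hence
$$|(HN)^\top|\le|RN|+|S|\le C\sqrt{\kappa\omega}\le C\mu Z.$$
We deduce three bounds:
$$|\partial_\rho Z^2|\le C\mu Z^2,\qquad|f_\rho|\le C\mu,\qquad Q(v,v)\le C\omega. \tag{4.8}$$
The first uses $\nabla_N(WP)=(\nabla_NW)P+W(HN)^\top$. The second uses $f_\rho=\langle V,N\rangle-\rho/(2t)$. The third uses $|S(v,v)|\le C\sqrt\kappa|v^\top|\le C\omega$.

*Boundary contact.* Here $v$ is pure and $|v^\top|^2\le\frac12$, so $v=\pm\nu$. Also $\langle V,\nu\rangle=0$ and $\partial_\nu\eta=2$. By (4.1), Step 1, (4.6) and (4.8),
$$(\nabla_\nu\mathcal T)(\nu,\nu)\ge4\theta Z^2-C\omega-\frac Ct-2\theta Z^2-C\delta\mu Z^2\ge(2\theta-C\varepsilon)Z^2.$$
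This is positive for small $\varepsilon$, a contradiction.

*Interior contact.* We estimate the three terms of $\mathcal T$ in turn.

First, $|(\nabla_Pg^\top)(v,v)|\le2Z|v^\top|$. So (2.3) and (4.5)–(4.8) give
$$\begin{aligned}(\Box R)(v,v)&\ge2|Qv|^2-\frac2tQ(v,v)-C\kappa-\frac{C\kappa|v^\top|^2}t-C\kappa Z|v^\top|\\&\ge2|Qv|^2-C\mu Z^2.\end{aligned} \tag{4.9}$$

Second, direct differentiation gives
$$\nabla V=Q-\frac{g^\top+\rho W}{2t},\qquad \Box V=-\mathrm{Ric}(P)-\frac{\langle V,N\rangle}tN-\frac{\Delta(\rho N)}{2t}+\frac\rho tWP.$$
Using (4.7), $|P|\le C/t$ and $\delta Z\le\sqrt\omega$, we get $|\Box V|\le C\sqrt\omega/t$. Hence
$$\begin{aligned}\tfrac12\Box(V\otimes V)(v,v)&=\langle V,v\rangle\langle\Box V,v\rangle-|(\nabla V)v|^2\\&\ge-\frac{C\omega}t-2|Qv|^2-\frac{C(|v^\top|^2+\delta^2)}{t^2}\\&\ge-2|Qv|^2-C\mu Z^2.\end{aligned} \tag{4.10}$$

Third, we have $|\eta_t|\le\delta/t$, $|\eta_\rho|\le2$ and $\eta_{\rho\rho}=2\mu/\varepsilon$. By (4.8), $\Box\eta\le(C-2/\varepsilon)\mu$. By (2.3), $\eta\,\Box Z^2\le C\delta\kappa Z\le C\mu Z^2$. Therefore
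$$\Box(\eta Z^2)=Z^2\Box\eta+\eta\,\Box Z^2-2\eta_\rho\partial_\rho Z^2\le(C-2/\varepsilon)\mu Z^2. \tag{4.11}$$

Together, (4.9)–(4.11) give $(\Box\mathcal T)(v,v)\ge(2\theta/\varepsilon-C)\mu Z^2$. This is positive for small $\varepsilon$, again a contradiction.

Fix such an $\varepsilon$. Then $\mathcal T>0$ throughout the layer, and $\mathcal T(\nu,\nu)>0$ gives (4.4) with $c=\theta\varepsilon$.

### Step 4. Conclusion

By (4.3) with $\Pi=\zeta N\otimes N$, we have $Q(X,X)\ge-C\mu|X|^2$ for $X\in T\partial M$. With (2.5) and (4.4), this gives, for $s\in\mathbb R$,
$$\begin{aligned}Q(X+s\nu,X+s\nu)&\ge-C\mu(|X|^2+s^2)+\frac{cs^2Z^2}\mu-2|s|Z|X|\\&\ge-C'\mu(|X|^2+s^2).\end{aligned}$$
So $Q+A\mu g$ is positive definite on $\partial M$ when $A>C'$. At an interior contact, (2.3) would give $A(\mu'+2\mu/t)\le C\mu/t$, which is false for large $A$. Hence $Q\ge-A\mu g$. This completes the proof of Theorem 1. ∎

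## 5. Proof of Theorem 2

### 5.1. The heat kernel near a boundary point

Fix $y\in\partial M$. Use Fermi coordinates $x=(z,\rho)$, where $z$ are normal coordinates of $\partial M$ at $y$. In this subsection $\mathrm{II}$ and $h$ are evaluated at $y$. For $s\ge0$ define
$$I_j(s)=\int_0^\infty r^je^{-r^2-rs}\,dr,\qquad \Phi(z,s)=\tfrac12\mathrm{II}(z,z)I_2(s)+h\big(I_0(s)-I_2(s)\big).$$
Let $G=2(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The next lemma makes the first step of the classical parametrix construction explicit.

**Lemma 6.** Let $u=p(\cdot,\cdot,y)$. As $t\to0$, uniformly for $x/\sqrt t$ in bounded sets,
$$u=G\,(1+O(\sqrt t)),\qquad Q=t^{-1/2}(\partial^2\Phi)(x/\sqrt t)+O(1).$$

*Proof.* We have $g=d\rho^2+(\delta_{ij}-2\rho \mathrm{II}_{ij}+O(|x|^2))dz^idz^j$. Thus
$$\Delta=\Delta_0+\Delta_1+O(|x|^2)\partial^2+O(|x|)\partial,\qquad\Delta_1=2\rho \mathrm{II}_{ij}\partial_i\partial_j-h\partial_\rho,$$
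where $\Delta_0$ is the Euclidean Laplacian. Put
$$\phi=\frac{\rho\,\mathrm{II}(z,z)}{4t}+\sqrt t\,\Phi(x/\sqrt t),\qquad\mathcal D=\partial_t-\Delta_0+\frac{x\cdot\partial}t.$$

Integration by parts gives $I_j''-\frac s2I_j'=\frac{j+1}2I_j$. So, for $q(z)$ homogeneous of degree $d$,
$$\mathcal D\big(t^aq\,I_j(\rho/\sqrt t)\big)=\Big(a+d-\frac{j+1}2\Big)t^{a-1}qI_j-t^a(\Delta_0q)I_j .$$
It follows that $\mathcal D(\sqrt t\,\Phi(x/\sqrt t))=0$. Hence
$$(\partial_t-\Delta_0)(G\phi)=G\,\mathcal D\phi=G\Big(\frac{\rho\,\mathrm{II}(z,z)}{2t^2}-\frac{h\rho}{2t}\Big)=\Delta_1G.$$
Since $I_j'=-I_{j+1}$ and $I_1(0)=I_3(0)=\frac12$, we also have $\phi_\rho=0$ at $\rho=0$.

Let $U$ be $G(1+\phi)$ times a cutoff that depends on $|x|^2$ and equals 1 near $y$. Then $\partial_\nu U=0$, and $U(t)$ tends to the Dirac mass at $y$ as $t\to0$. By the cancellation above, the residual $\mathcal R=(\partial_t-\Delta)U$ satisfies
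$$|\partial_t^i\partial_x^j\mathcal R|\le C_{ij}\,t^{-n/2-i-j/2}e^{-|x|^2/8t}.$$
In particular $\|\mathcal R(s)\|_1\le C$ and $\|\mathcal R(s)\|_\infty\le Cs^{-n/2}$.

Duhamel's formula gives $U-u=\int_0^te^{(t-s)\Delta}\mathcal R(s)\,ds$. Splitting the integral at $t/2$ and using $p\le Bt^{-n/2}$ yields $|U-u|\le Ct^{1-n/2}$. Schauder estimates at scale $\sqrt t$ then give $|\partial^j(U-u)|\le Ct^{1-(n+j)/2}$ for $j\le2$. So, for bounded $x/\sqrt t$,
$$\log u=\log\frac2{(4\pi t)^{n/2}}-\frac D{4t}+\sqrt t\,\Phi(x/\sqrt t)+\xi,$$
where $D=|x|^2-\rho\,\mathrm{II}(z,z)$ and $\partial^j\xi=O(t^{1-j/2})$ for $j\le2$.

The only Christoffel symbols that can be nonzero at $y$ are $\Gamma^\rho_{ij}=\mathrm{II}_{ij}$ and $\Gamma^i_{j\rho}=\Gamma^i_{\rho j}=-\mathrm{II}_{ij}$. They give $\nabla^2D=2g+O(|x|^2)$, and the lemma follows. ∎

**Proof of (i).** By Lemma 6, $L$ is bounded when $x/\sqrt t$ is bounded. It therefore suffices to show that $\Phi$ is not convex on $\{s\ge0\}$.

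Since $I_j(s)\le j!\,s^{-j-1}$, the function $\Phi$ tends to 0 along every ray with direction $(e,1)$, $e\in\mathbb R^{n-1}$. If $\Phi$ were convex, it would be nonincreasing along all these rays. Then $e\cdot\partial_z\Phi+\partial_s\Phi\le0$ for every $e$. This forces $\partial_z\Phi\equiv0$, that is, $\mathrm{II}=0$ at $y$. ∎

### 5.2. Proof of (ii)

Choose $y\in\partial M$ and a unit vector $e\in T_y\partial M$ with $\mathrm{II}(e,e)<0$. At $x=\sqrt t\,(re,0)$, Lemma 6 gives, as $t\to0$,
$$L\to\frac{r^2}4+\text{const},\qquad\sqrt t\,Q(N,N)\to\frac{r^2}2\mathrm{II}(e,e)I_4(0)+\text{const}.$$
Taking $r$ large proves the assertion about $\varphi$.

The upper bound for $\Lambda$ follows from Theorem 1(c), since $K\le Ct^{-2}$ for solutions of mass one. Note also that $\Lambda\ge0$, and that $\Lambda$ is nonincreasing by time translation.

For the lower bound we use Davies' exponential weight method [D]. The argument is suggested by the $t^{-1/3}$ term in Hsu's expansion of $\log p$ outside a convex body [Hs].

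*A weight.* Near $y$ in $\partial M$, choose a smooth function $\psi_0$ with $|\nabla\psi_0|=1$, $\psi_0(y)=0$ and $\nabla\psi_0(y)=e$. A signed distance function will do. Let $\gamma\subset\partial M$ be its gradient line starting at $y$. Extend $\psi_0$ constantly along normal geodesics. Near $y$,
$$|\nabla\psi_0|^2=1+2\rho\,\mathrm{II}(\nabla\psi_0,\nabla\psi_0)+O(\rho^2)\le1-c_0\rho$$
for some $c_0\in(0,\frac12]$.

Put $\hat\rho=\min\{\rho,\rho_0\}$, and let $\psi$ be the distance from $y$ in the metric $(1-c_0\hat\rho)g$. Then $|\nabla\psi|^2\le1-c_0\hat\rho$ almost everywhere. In this metric $\psi_0$ has gradient of norm at most 1 near $y$, and $\gamma$ has unit speed. Hence $\psi(\gamma(s))=s$ on some interval $[0,s_0]$.

*An upper bound for a solution.* Let $k$ be large and $\delta=k^{-2/3}$. Integration along normal segments gives, for $w\in H^1(M)$,
$$\int_M w^2\le C\int_{\rho\ge\delta}w^2+C\delta^2\int_M|\nabla w|^2\le C\delta^2\int_M\big(|\nabla w|^2+c_0k^2\hat\rho\,w^2\big).$$
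Let $u$ be the solution whose initial value is the indicator of $\mathbb B(y,1/k)$, normalized to mass one. For $w=e^{k\psi}u$ we obtain
$$\frac12\frac d{dt}\int w^2=-\int|\nabla w|^2+k^2\int|\nabla\psi|^2w^2\le(k^2-c_1k^{4/3})\int w^2,$$
with $c_1>0$ independent of $k$. Also $\|w(0)\|_2\le Ck^{n/2}$.

Put $T=s_0/(2k)$ and $x(t)=\gamma(2kt)$. On $\mathbb B(x(T),1/k)$ we have $k\psi\ge2k^2T-1$. By (2.2), $u(T+k^{-2},\cdot)\ge c\,u(T,x(T))$ on the same ball. Hence
$$u(T,x(T))\le Ck^{n/2}e^{-2k^2T}\|w(T+k^{-2})\|_2,$$
and so
$$f(T,x(T))\le-k^2T-c_1k^{4/3}T+C\log k. \tag{5.1}$$

*A lower bound for the same solution.* Lemma 6 and the symmetry of $p$ give $u(t,y)\ge ct^{-n/2}$ for $k^{-2}\le t\le T$. Put $t_0=2k^{-2}$. By (2.2),
$$u(t,x(t))\ge ct^{-n/2}e^{-Ck^2t}\qquad\text{for }t_0\le t\le T.$$
Thus $f(t_0,x(t_0))\ge-C$, and $K\le Ck^2$ along the curve for these $t$. By Theorem 1(c),
$$\Delta f(t,x(t))\ge-\frac n{2t}-C_2k^{4/3}. \tag{5.2}$$
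Moreover,
$$\frac d{dt}f(t,x(t))=\Delta f+|P|^2+2k\langle P,\gamma'\rangle\ge\Delta f-k^2.$$

Fix $\vartheta\in(0,1)$ with $C_2\vartheta\le c_1/2$. Integrate the last inequality, using (5.2) on $[t_0,\vartheta T]$ and $\Delta f\ge-\Lambda(\vartheta T)$ on $[\vartheta T,T]$. This gives
$$f(T,x(T))\ge-k^2T-\tfrac12c_1k^{4/3}T-T\Lambda(\vartheta T)-C\log k.$$
Comparison with (5.1) yields
$$\Lambda\Big(\frac{\vartheta s_0}{2k}\Big)\ge\tfrac12c_1k^{4/3}-Ck\log k$$
for all large real $k$. Hence $\Lambda(t)\ge ct^{-4/3}$ for small $t$. ∎

## 6. Proof of Theorem 3

We follow the monotonicity scheme of [H2, ABT, P]. The new input is that the error in Theorem 1(c) is integrable in time.

*Monotonicity.* Put $J=d_A^*F$ and $\Sigma(X,Y)=\langle\iota_XF,\iota_YF\rangle$. Then $\partial_tF=-d_AJ$, $\Sigma\ge0$ and $\operatorname{tr}\Sigma=2|F|^2$. The Bianchi identity gives
$$(\operatorname{div}\Sigma)(X)=\tfrac12X|F|^2-\langle J,\iota_XF\rangle.$$

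Let $k>0$ solve $k_t=-\Delta k$ with $\partial_\nu k=0$. Either condition in (1.2) implies $\langle J,\iota_\nu F\rangle=0$ and $\Sigma(\nu,\nabla k)=0$ on $\partial M$. Integration by parts therefore produces no boundary terms, and
$$\begin{aligned}\frac d{dt}\int|F|^2k&=-2\int k|J|^2+4\int\langle J,\iota_{\nabla k}F\rangle-2\int\langle\Sigma,\nabla^2k\rangle\\&=-2\int k\,|J-\iota_{\nabla\log k}F|^2-2\int k\,\langle\Sigma,\nabla^2\log k\rangle.\end{aligned} \tag{6.1}$$
Taking $k=1$ shows that $\int|F(t)|^2\le Y_0$.

Fix $(t_*,x_*)$ with $r/2\le t_*<T$. At time $t_*-\tau$ take $k=p(\tau,\cdot,x_*)$, and set
$$\Theta(\tau)=\tau^2\int|F(t_*-\tau)|^2k.$$
Since $k\log(1/k)\le1$, the function $L$ associated with this kernel satisfies $kL\le Ck\log(e/\tau)+1$. By (6.1) and Theorem 1(c),
$$-\Theta'(\tau)\le C\tau^{3/2}\int|F|^2kL\le C\tau^{-1/2}\log(e/\tau)\,\Theta(\tau)+C\tau^{3/2}Y_0.$$
Gronwall's inequality and $p\le B\tau^{-n/2}$ give
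$$\Theta(\tau)\le C\Theta(r/2)+Cr^{5/2}Y_0\le Cr^{2-n/2}Y_0,\qquad0<\tau\le r/2. \tag{6.2}$$

*A mean value inequality.* Suppose a bundle-valued form $\phi$ satisfies $\iota_\nu\phi=0$ and $\iota_\nu d_A\phi=0$ on $\partial M$. The second condition expresses the tangential components of $\nabla_\nu\phi$ as signed sums of terms $(\nabla_X\phi)(\nu,\dots)$ with $X$ tangent. By the first condition, these terms equal $-\phi(WX,\dots)$. So $\partial_\nu|\phi|^2\le C|\phi|^2$.

By (1.2), this applies to $F$ or, locally, to $*F$. Hence, for large $a$, the function $q=e^{-a\chi(\rho)}|F|^2$ satisfies $\partial_\nu q\le0$.

The Bochner inequality for the flow is
$$(\partial_t-\Delta)|F|^2\le-2|\nabla F|^2+C(1+|F|)|F|^2.$$
Its gradient term absorbs the cross term from the weight, so $(\partial_t-\Delta)q\le C(1+\sqrt q)q$.

Suppose $\tau\le r/2$ and $q\le4\tau^{-2}$ on $[t_*-\tau,t_*]\times M$. Then $(\partial_t-\Delta)q\le Cq/\tau$ there. The comparison principle and (6.2) give
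$$q(t_*,x_*)\le C\tau^{-2}\Theta(\tau)\le C\tau^{-2}r^{2-n/2}Y_0. \tag{6.3}$$

*Point selection.* Put $t_1=t-r/2$. Let $(t_*,x_*)$ maximize $(s-t_1)^2q(s,x)$ on $[t_1,t]\times M$.

Suppose the maximum is at least 4. Then $\tau=q(t_*,x_*)^{-1/2}\le(t_*-t_1)/2$, and maximality gives $q\le4\tau^{-2}$ on $[t_*-\tau,t_*]\times M$. Now (6.3) yields $1\le C\varepsilon_0$, which is false for small $\varepsilon_0$.

So the maximum is less than 4, and $q\le4(r/4)^{-2}$ on $[t-r/4,t]\times M$. Apply (6.3) with $t_*=t$, $\tau=r/4$ and arbitrary $x_*$. This gives $\sup_M|F(t)|^2\le CY_0r^{-n/2}$. ∎
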